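# Enumerating Minimal Interval Completions with Polynomial Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimal interval completions of an arbitrary graph can be enumerated with polynomial delay. The same then holds for the proper path decompositions, which are those whose bags cannot be dropped or refined. To our knowledge, neither problem was known to be solvable even in polynomial total time. The algorithm adapts the scheme of Carmeli, Kenig, Kimelfeld and Kröll for minimal triangulations: it pushes a new separator into a known answer, gives up what crosses it, and calls a black box to obtain another answer. For interval graphs, the black box may reverse parts of the line and so undo the progress made. We prove that the non-edges of a minimal interval completion can be ordered so that no such reversal is harmful.

## 1. Introduction

A *path decomposition* arranges the nodes of a graph in a sequence of overlapping bags, so that the graph can be processed in one sweep with only the current bag in memory. Path decompositions, and the closely related interval supergraphs, arise in VLSI layout, graph searching and the storage of sparse matrices [2, 11]. Applications disagree on what makes a decomposition good. Some need small bags (*pathwidth*), others need few added edges (*profile*), and both measures are NP-hard to optimize [1, 14].

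For tree decompositions, Carmeli et al. [8] proposed to enumerate all non-redundant decompositions and leave the choice to the application. They reduced this task to enumerating minimal triangulations, which they did in incremental polynomial time. Brosse, Limouzy and Mary [5] later reached polynomial delay and polynomial space. Other work treats ranked enumeration [25] and the enumeration of candidate bags [20]. These results do not apply to path decompositions. A tree, for instance, is its own only minimal triangulation, which says nothing about how to lay it along a line.

For paths, the objects to enumerate are the *minimal interval completions*: the interval graphs obtained by adding an inclusion-minimal set of edges. One such completion has been computable in polynomial time since the work of Ohtsuki et al. [23], and Crespelle and Todinca [10] find one in quadratic time. Heggernes et al. [18] showed how to extract a minimal completion from an arbitrary one. Efficient enumeration is known for several neighboring problems:

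- minimal split and threshold completions [4];
- maximal induced interval subgraphs [7];
- maximal chain subgraphs of a bipartite graph [6], which amounts to an oriented version of our problem (see also [17]).

For minimal interval completions, we know of no earlier algorithm that runs in polynomial total time. Our main result is an algorithm with delay $O(n^8)$ on every graph with $n$ nodes.

We start from the key idea of Carmeli et al. [8], who build on Parra and Scheffler [24] and Lawler et al. [21]. An answer is viewed as a family of pairwise non-crossing separators, drawn from an exponentially large collection that is never constructed. New answers are found by *extending a known answer in the direction of a separator*: the separator is inserted, whatever crosses it is discarded, and a black box completes the rest.

Along a line, a separator has a left side and a right side, and this is the source of the difficulty. Minimality is a property of the graph, not of its drawing. The black box may therefore return a graph that keeps all the non-edges collected so far but reverses some of them. The collected non-edges may then be incompatible with those that remain to be collected.

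Our main technical contribution rules this out. We show that the non-edges of a minimal interval completion can be listed so that *every* realizable orientation of a prefix of the list extends to a drawing of the whole completion. Moreover, each next non-edge can be gained by inserting one of $O(n^2)$ separators read off the current answer. Using such a target-dependent list to measure progress is the idea behind *proximity search* [9]. The proof also draws on Gallai's theory of transitive orientations [13] and on the foldings of Heggernes et al. [18].

Section 2 collects definitions and known results. Section 3 describes the algorithm and proves it correct under two conditions, which Section 4 establishes. Section 5 treats path decompositions, and Section 6 concludes.

## 2. Preliminaries

### 2.1. Graphs

Graphs are finite, simple and undirected. Throughout, $g$ is the input graph, $V\ne\emptyset$ is its node set, and $n=|V|$. We write $u\simeq v$ if $u=v$ or $u$ and $v$ are adjacent in $g$. This symbol always refers to $g$.

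For a graph $h$, we denote by $h[M]$ the subgraph induced by $M$, and by $\bar E(h)$ the set of *non-edges*, that is, unordered pairs of distinct non-adjacent nodes. We write $h'\subseteq h$ if the two graphs have the same nodes and every edge of $h'$ is an edge of $h$.

### 2.2. Interval Completions and Layouts

A *representation* of a graph $h$ assigns to each node $z$ a closed interval $I(z)=[\ell(z),r(z)]$, so that two nodes are adjacent exactly when their intervals meet. An *interval graph* is a graph that has a representation. Interval graphs can be recognized in linear time, and a representation with distinct endpoints can be found within the same bound [3].

An *interval completion* of $g$ is an interval graph $h\supseteq g$. It is *minimal* if no interval completion $h'$ satisfies $h'\subsetneq h$. The edges of $h$ that are not in $g$ are its *fill edges*.

A representation of $h$ defines the strict partial order $\{(u,v): r(u)<\ell(v)\}$, which we call a *model* of $h$. A *layout* is a model $Q$ of some interval completion of $g$, and we denote that completion by $\mathrm{graph}(Q)$. The reverse $Q^{-1}$ is a model of the same graph. We write $Q(u)=\{v:(u,v)\in Q\}$. Fishburn's characterization of interval orders gives the following.

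**Theorem 2.1** (Fishburn [12]). *A relation $Q\subseteq V\times V$ is a layout if and only if (i) no $(u,v)\in Q$ has $u\simeq v$, and (ii) the sets $Q(u)$ are linearly ordered by inclusion.*

A layout $Q$ *separates* the pair $\{u,v\}$ if it contains $(u,v)$ or $(v,u)$. It separates a set of pairs if it separates each of them. Thus $Q$ separates exactly the non-edges of $\mathrm{graph}(Q)$. Two layouts *agree* on a set $F$ of pairs if both separate $F$ and they direct each pair of $F$ in the same way.

**Lemma 2.2.** *Let $Q$ be a layout.*

1. *If $(a,v),(u,w)\in Q$ and $v\simeq u$, then $(a,w)\in Q$.*
2. *Suppose that $Q$ separates $\{a,v\}$. If $(a',v)\in Q$ for some $a'\simeq a$, or $(a,v')\in Q$ for some $v'\simeq v$, then $(a,v)\in Q$.*

*Proof.* In Part 1 we have $v\in Q(a)\setminus Q(u)$, so $Q(u)\subseteq Q(a)$. In Part 2, if $(v,a)\in Q$, then transitivity gives $(a',a)\in Q$ or $(v,v')\in Q$, contrary to condition (i). ∎

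### 2.3. Modules

A *module* of $h$ is a nonempty node set $M$ such that each node outside $M$ is adjacent to all of $M$ or to none of it. A module is *strong* if every other module is disjoint from it or comparable with it under inclusion. The strong modules form a tree under inclusion, which is computable in linear time [22]. Its root is $V$, its leaves are the singletons, and the children of a strong module partition it. The tree of $h[M]$, for a strong module $M$, is the subtree rooted at $M$.

A strong module $M$ with $|M|\ge2$ has one of three types:

- a *union* module, if $h[M]$ is disconnected, in which case its children are the components of $h[M]$;
- a *join* module, if the complement of $h[M]$ is disconnected;
- a *prime* module, otherwise.

Let $\bar E_M$ be the set of non-edges whose ends lie in different children of $M$. These sets partition $\bar E(h)$. The set $\bar E_M$ is empty exactly when $M$ is a join module.

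The models of an interval graph are the transitive orientations of its complement [15]. Gallai's description of those orientations therefore reads as follows.

**Theorem 2.3** (Gallai [13]; see also [22]). *Let $h$ be an interval graph. Each prime module $M$ has two distinguished orientations of $\bar E_M$. They are the reverses of each other, and each directs all pairs between two given children in the same way. The models of $h$ are exactly the orientations of $\bar E(h)$ obtained by the following independent choices:*

- *for each prime module, one of its two orientations;*
- *for each union module $M$, a linear order of its children, which directs $\bar E_M$.*

**Lemma 2.4.** *Let $M$ be a module of an interval graph $h$, and suppose that $M$ contains a non-edge. Replacing $h[M]$ by any interval graph on $M$ yields an interval graph.*

*Proof.* Take a representation of $h$ and nodes $x,y\in M$ with $r(x)<\ell(y)$. Choose $t>r(x)$ so that no endpoint lies in $(r(x),t]$. A node outside $M$ that is adjacent to $M$ meets both $I(x)$ and $I(y)$, so its interval contains $[r(x),t]$. The interval of any other node outside $M$ misses $r(x)$, and hence misses $[r(x),t]$. We can thus draw the new graph on $M$ inside $[r(x),t]$. ∎

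### 2.4. Path Decompositions

A *path decomposition* of $g$ is a sequence $d$ of subsets of $V$, called *bags*, that meets two conditions. Every node and every edge is contained in some bag, and the bags that contain a given node are consecutive.

Turning each bag into a clique gives an interval completion $\mathrm{sat}(d)$, represented by the ranges of bag indices. Pairwise intersecting intervals have a common point, so every clique of $\mathrm{sat}(d)$ lies in a bag of $d$. Conversely, every interval graph has a *clique path*: a path decomposition whose bags are its maximal cliques, each occurring once [15].

### 2.5. Enumeration

An enumeration algorithm prints every answer exactly once. It runs in *polynomial total time* if its running time is polynomial in the combined size of the input and the output. It has *polynomial delay* if the time before the first answer, between consecutive answers, and after the last answer is polynomial in the size of the input alone [19].

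A standard way to obtain polynomial delay is to branch on whether each pair is a fill edge, and to prune the branches that contain no answer. This is not available here. Deciding whether some minimal interval completion avoids a given set of pairs is the interval sandwich problem, which is NP-complete [16].

## 3. Enumerating Completions by Extension along Cuts

### 3.1. Cuts

A *cut* of $g$ is an ordered pair $(A,B)$ of node sets such that no $a\in A$ and $b\in B$ satisfy $a\simeq b$. The remaining nodes separate $A$ from $B$. Two cuts are *parallel* if they can be named $(A,B)$ and $(A',B')$ so that $A\subseteq A'$ and $B\supseteq B'$. Otherwise they *cross*.

By Theorem 2.1, the union of the products $A\times B$ over a family of pairwise-parallel cuts is a layout. Every layout $Q$ arises in this way, from the cuts $(\{x:Q(x)\supseteq Q(u)\},\,Q(u))$ for $u\in V$.

In analogy with [8], one might try to enumerate the maximal families of pairwise-parallel cuts. Every inclusion-maximal layout comes from such a family, but these layouts are far too many.

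**Example 3.1.** Let $g$ consist of a path $x_0,s_1,x_1,\dots,s_k,x_k$ and isolated nodes $z_1,\dots,z_k$. This is an interval graph, so it has a single minimal completion.

Draw the path from left to right. Place each $z_i$ either between $x_{i-1}$ and $x_i$, where it meets only $s_i$, or by itself at the far right. The only fill edges have the form $\{s_i,z_i\}$. Such a pair cannot be added to the layout in either direction, since transitivity would then separate $s_i$ from $x_{i-1}$ or from $x_i$. We obtain $2^k$ inclusion-maximal layouts with distinct graphs.

We therefore keep the extension step of [8], but apply it only to minimal completions and only along a few cuts.

### 3.2. Extension in the Direction of a Cut

The *extension* of a layout $Q$ in the direction of a cut $(A,B)$ is the relation $Q'$ given by
$$
Q'(u)=\begin{cases}Q(u)\cup B & \text{if } u\in A,\\ Q(u)\cap B & \text{if } u\notin A.\end{cases}
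$$
Sets of the first kind are nested and contain $B$. Sets of the second kind are nested and are contained in $B$. Condition (i) of Theorem 2.1 also holds, so $Q'$ is a layout. It contains $A\times B$. It retains the product of every cut of $Q$ that is parallel to $(A,B)$, and it trims the crossing ones.

For nodes $a\not\simeq v$, let $Q[a,v]$ be the extension of $Q$ in the direction of the cut
$$
B=Q(a)\cup\{v\},\qquad A=\{u: u\not\simeq b\text{ for all }b\in B\}.
$$
A *step from $Q$* is a layout of the form $Q[a,v]$ or $Q^{-1}[a,v]$. There are at most $2n^2$ steps from $Q$, and $Q^{-1}$ has the same steps.

**Lemma 3.2.** *The layout $Q[a,v]$ contains $(a,v)$. If it does not contain a pair $(u,w)\in Q$, then $u\simeq v$ and $(a,w)\notin Q$.*

*Proof.* The first claim holds because $a\in A$ and $v\in B$. If $(u,w)$ is lost, then $u\notin A$ and $w\notin B$. In particular, $(a,w)\notin Q$, and $u\simeq b$ for some $b\in B$. If $b\in Q(a)$, then Lemma 2.2(1) gives $(a,w)\in Q$, a contradiction. Hence $b=v$. ∎

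### 3.3. The Enumeration Algorithm

For a sequence $e_1,\dots,e_m$ of pairs, we write $F_i=\{e_1,\dots,e_i\}$.

**Definition 1** (Guide). A *guide* for an interval completion $h$ is an ordering $e_1,\dots,e_m$ of $\bar E(h)$ with the following property. For all $0\le i<m$, if a layout $Q$ separates $F_i$ but not $e_{i+1}$, then some step from $Q$ separates $F_{i+1}$.

**Theorem 3.3.** *Suppose that the following two conditions hold.*

1. *Every minimal interval completion has a guide.*
2. *There is a procedure* Extend$(g,h)$ *that, given an interval completion $h$, returns a minimal one contained in $h$ in time $T(n)\ge n^2$.*

*Then the minimal interval completions can be enumerated with delay $O(n^2\,T(n))$.*

#### 3.3.1. Algorithm Description

The algorithm keeps the set *Seen* of all answers found, and a queue of those not yet processed. It never computes a guide; guides appear only in the analysis.

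```
Algorithm EnumMIC(g)
1  h := Extend(g, complete graph on V)
2  Queue := {h};  Seen := {h}
3  while Queue is not empty do
4      h := Queue.pop();  print h
5      Q := an arbitrary model of h
6      for all steps Q' from Q do
7          h' := Extend(g, graph(Q'))
8          if h' is not in Seen then add h' to Queue and to Seen
```

#### 3.3.2. Correctness and Efficiency

*Proof of Theorem 3.3.* Every printed graph is returned by Extend, and so is a minimal completion. The test in line 8 prevents repetitions.

Let $h^*$ be a minimal completion with guide $e_1,\dots,e_m$. Choose a printed graph $h$ and an index $i$ such that $F_i\subseteq\bar E(h)$ and $i$ is as large as possible.

Suppose that $i<m$. The model of $h$ chosen in line 5 separates $F_i$ but not $e_{i+1}$, so some step $Q'$ from it separates $F_{i+1}$. Extend only removes edges. Hence the graph $h'$ computed from $Q'$ satisfies $F_{i+1}\subseteq\bar E(h')$. This graph is printed at some point, contrary to the choice of $i$.

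Thus $i=m$, which means $h\subseteq h^*$. The minimality of $h^*$ gives $h=h^*$.

Every iteration of the main loop prints one answer and calls Extend at most $2n^2$ times. Computing a model or a step takes $O(n^2)$ time. So does an operation on *Seen*, stored as a trie of adjacency matrices. The bound on the delay follows. ∎

### 3.4. Note on Space Usage

The algorithm stores no cuts, but it stores all answers found. Like the algorithm of [8], it may therefore use exponential space.

## 4. Enumerating Minimal Interval Completions

We now establish the two conditions of Theorem 3.3. Fix an interval completion $h$, not necessarily minimal. Fix also a representation $I$ of $h$ with distinct endpoints, and let $P$ be its model.

### 4.1. Stable Completions

For a prime module $M$ of $h$, let $P_M$ be the orientation of $\bar E_M$ given by $P$.

**Lemma 4.1.** *Let $(x,y)\in P_M$ and $u,v\in M$. If $r(u)\le r(x)$ and $\ell(v)\ge\ell(y)$, then $(u,v)\in P_M$.*

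*Proof.* Clearly $(u,v)\in P$. Suppose that $u$ and $v$ lie in the same child $M'$ of $M$. At least one of $x$ and $y$ is outside $M'$, and by symmetry we may assume that $x$ is. We have $(x,v)\in P$. Since $M'$ is a module, Theorem 2.3 gives $(x,u)\in P$. This contradicts $r(u)\le r(x)$. ∎

Let $a_M$ be the node of $M$ with the least right endpoint, and $b_M$ the node of $M$ with the greatest left endpoint. We call $(a_M,b_M)$ the *seed* of $M$. Let $C_M$ be the least set $C$ that contains the seed and is closed under the following rules, in which all nodes range over $M$.

- **(C1)** If $(a,v),(u,w)\in C$ and $v\simeq u$, then $(a,w)\in C$.
- **(C2)** If $(a',v)\in C$, $a\simeq a'$ and $(a,v)\in P$, then $(a,v)\in C$.
- **(C3)** If $(a,v')\in C$, $v\simeq v'$ and $(a,v)\in P$, then $(a,v)\in C$.

Rules (C2) and (C3) are Gallai's forcing rules, except that they use only the edges of $g$ and not the fill edges.

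We have $C_M\subseteq P_M$. Indeed, Lemma 4.1 covers the seed. It also covers (C1), where $\ell(w)>r(u)\ge\ell(v)$. In (C2), if $a$ and $v$ were in the same child, then $a'$ would be outside that child, adjacent to $a$ and not adjacent to $v$. This is impossible for a module. Rule (C3) is symmetric.

**Definition 2** (Stability). The completion $h$ is *stable* (with respect to $I$) if both of the following hold.

1. Every child of a union module of $h$ induces a connected subgraph of $g$.
2. Every prime module $M$ of $h$ has $C_M=P_M$.

The next lemma is the core of the proof. It shows that if the rules get stuck, then the representation is folded over itself and can be straightened. The shape of the construction, a fold with two turning points, comes from Heggernes et al. [18].

**Lemma 4.2.** *If $M$ is prime and $C_M\ne P_M$, then there is an interval graph $h'$ on $M$ with $g[M]\subseteq h'\subsetneq h[M]$. Given $C_M$, it can be computed in $O(n^2)$ time.*

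*Proof.* Choose $(x,y)\in P_M\setminus C_M$ with $\ell(y)-r(x)$ maximum. Put $p=r(x)$, $q=\ell(y)$ and $\delta=q-p>0$. Define
$$
\begin{aligned}
L&=\{u:(u,y)\in C_M\}, & S&=\{z\in M: [p,q]\subseteq I(z)\},\\
R&=\{v:(x,v)\in C_M\}, & Z&=M\setminus(L\cup R\cup S).
\end{aligned}
$$
Let $Z_p$ and $Z_q$ consist of the nodes of $Z$ whose intervals contain $p$ and $q$, respectively. They are disjoint, since $Z$ avoids $S$. Let $Z_0=Z\setminus(Z_p\cup Z_q)$. We use five facts.

- **(a)** Every $u\in L$ has $r(u)<q$, and every $v\in R$ has $\ell(v)>p$. Hence $L$ and $R$ are disjoint from $S$.
- **(b)** No $u\in L$ and $v\in R$ satisfy $u\simeq v$. Otherwise (C1), applied to $(x,v)$ and $(u,y)$, would put $(x,y)$ in $C_M$. In particular, $L\cap R=\emptyset$.
- **(c)** A node $u\in M$ with $r(u)<p$ is in $L$, by Lemma 4.1 and the choice of $(x,y)$. Likewise, a node $v\in M$ with $\ell(v)>q$ is in $R$. So the interval of every node of $Z\cup S$ meets $[p,q]$.
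- **(d)** If $z\in Z$ has a $g$-neighbor in $L$, then $z\in Z_q$. Indeed, $r(z)<q$ would give $(z,y)\in P$, and then $z\in L$ by (C2). So $r(z)\ge q$, while $\ell(z)\le q$ by (c). Likewise, if $z\in Z$ has a $g$-neighbor in $R$, then $z\in Z_p$.
- **(e)** We have $x\in Z_p$ and $y\in Z_q$. This holds because $(x,y)\notin C_M$, no pair $(z,z)$ is in $C_M$, and neither node is in $S$.

*The new representation.* We traverse the line up to $q$, go back to $p$, and then go forward again. The three passes carry $L$, $Z$ and $R$, respectively. Formally, define new intervals as follows.

| Set containing $z$ | $I'(z)$ |
|---|---|
| $L$ | $[\ell(z),\ r(z)]$ |
| $Z_q$ | $[\ell(z),\ 2q-\ell(z)]$ |
| $Z_0$ | $[2q-r(z),\ 2q-\ell(z)]$ |
| $Z_p$ | $[2q-r(z),\ r(z)+2\delta]$ |
| $R$ | $[\ell(z)+2\delta,\ r(z)+2\delta]$ |
| $S$ | $[\ell(z),\ r(z)+2\delta]$ |

In each row, $I'(z)$ is the union of those of the following three pieces that apply to $z$:

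1. $\{t: t\in I(z),\ t\le q\}$, if $z\in L\cup Z_q\cup S$;
2. $\{2q-t: t\in I(z)\cap[p,q]\}$, if $z\in Z\cup S$;
3. $\{t+2\delta: t\in I(z),\ t\ge p\}$, if $z\in R\cup Z_p\cup S$.

Let $h'$ be the graph represented by $I'$.

*We have $h'\subseteq h[M]$.* Define
$$
f(s)=\begin{cases}s & \text{if } s\le q,\\ 2q-s & \text{if } q\le s\le q+\delta,\\ s-2\delta & \text{if } s\ge q+\delta.\end{cases}
$$
This function maps every piece of $I'(z)$ into $I(z)$. So if two new intervals share a point $s$, then the old ones share $f(s)$.

*We have $g[M]\subseteq h'$.* Consider an edge of $g[M]$. The old intervals of its ends have a common point.

- If one end is in $L$, then the other is in $L\cup Z_q\cup S$, by (b) and (d). The common point is less than $q$ by (a), so the first pieces meet.
- If one end is in $R$, then the third pieces meet, by the symmetric argument.
- Otherwise, both ends are in $Z\cup S$. By (c), their old intervals and $[p,q]$ intersect pairwise, and so have a common point. Hence the second pieces meet.

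*We have $h'\ne h[M]$.* By (e), $I'(y)=\{q\}$ and $I'(x)=\{q+\delta\}$. So the new model reverses the pair $(x,y)\in P_M$.

Since $(x,y)$ is not the seed, $x\ne a_M$ or $y\neq b_M$. If $x\ne a_M$, then $r(a_M)<p$ and $a_M\in L$, so the new model retains $(a_M,y)\in P_M$. If $y\ne b_M$, then $\ell(b_M)>q$ and $b_M\in R$, so it retains $(x,b_M)\in P_M$.

The new model thus reverses one pair of $P_M$ and retains another. By Theorem 2.3, it is not a model of $h[M]$. ∎

**Lemma 4.3.** *In $O(n^4)$ time, we can either confirm that $h$ is stable or find an interval completion strictly contained in $h$. In particular, every minimal interval completion is stable.*

*Proof.* Compute the tree of strong modules and all the sets $C_M$. These sets have at most $n^2$ pairs in total, and applying the rules to a new pair takes $O(n^2)$ time.

Suppose that a child of a union module $M$ is disconnected in $g$. Delete from $h[M]$ all edges between different components of $g[M]$. At least one edge is deleted, since the child is connected in $h$. The result contains $g[M]$. It is a disjoint union of induced subgraphs of $h$, and hence an interval graph.

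Suppose instead that a prime module $M$ has $C_M\neq P_M$. Then Lemma 4.2 provides an interval graph that contains $g[M]$ and is strictly contained in $h[M]$.

In both cases $M$ contains a non-edge, so Lemma 2.4 lets us substitute the smaller graph for $h[M]$. ∎

### 4.2. Constructing a Guide

Assume now that $h$ is stable. We list $\bar E(h)$ one set $\bar E_M$ at a time, with every strong module preceding its descendants. Within each set, the order is as follows.

**Union modules.** Let $M_1,\dots,M_k$ be the children of $M$. For $s<t$, the *block* $(s,t)$ consists of the pairs with one end in $M_s$ and the other in $M_t$. We list the blocks by increasing $t$, and for equal $t$ by increasing $s$.

Within a block, every pair after the first is obtained from an earlier one by replacing one end with a $g$-neighbor in the same child. Such an order exists because $g[M_s]$ and $g[M_t]$ are connected.

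**Prime modules.** We list the seed first. Let $C\subseteq P_M$ be the set of directed pairs listed so far. The next pair is chosen by the first of the following cases that applies.

1. If (C1) yields a pair outside $C$, list it.
2. If (C2) yields a pair outside $C$, fix nodes $a\simeq a'$ for which it does. Among all $v$ with $(a',v)\in C$ and $(a,v)\in P\setminus C$, take the one with $\ell(v)$ maximum. List $(a,v)$.
3. If (C3) yields a pair outside $C$, fix nodes $v\simeq v'$ for which it does. Among all $a$ with $(a,v')\in C$ and $(a,v)\in P\setminus C$, take the one with $r(a)$ minimum. List $(a,v)$.

By stability, this lists all of $P_M$.

Let $e_1,\dots,e_m$ be the resulting ordering of $\bar E(h)$, with directions forgotten.

**Lemma 4.4.** *Every layout $Q$ that separates $F_i$ agrees on $F_i$ with some model of $h$.*

*Proof.* By Theorem 2.3, we may treat separately each strong module $M$ for which $F_i$ meets $\bar E_M$.

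Let $M$ be prime. One of $Q$ and $Q^{-1}$ contains the seed. By Lemma 2.2 and induction along the list, that layout contains every pair of $P_M$ that belongs to $F_i$. So $Q$ directs $F_i\cap\bar E_M$ as $P_M$ does, or as its reverse does.

Let $M$ be a union module. By Lemma 2.2(2), within each block, $Q$ directs all pairs of $F_i$ from the same child to the other. At most one block meets $F_i$ without being contained in it. We can therefore choose one representative from each child so that, for every block that meets $F_i$, the two representatives form a pair of $F_i$. The layout $Q$ is a partial order on the representatives. Any linear extension of it gives the required order of the children. ∎

**Lemma 4.5.** *The ordering $e_1,\dots,e_m$ is a guide for $h$.*

*Proof.* Let $Q$ separate $F_i$ but not $e_{i+1}$, and let $e_{i+1}\in\bar E_M$. By Lemma 4.4, some model $P^*$ of $h$ agrees with $Q$ on $F_i$. We are free to reverse $Q$ and $P^*$ together, since this does not change the steps from $Q$.

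We claim that, possibly after this reversal, $e_{i+1}=\{a,v\}$ for a pair $(a,v)\in P^*$ with the following property.

> $(\ast)$ If $u,w\in M$, $(u,w)\in P^*$, $\{u,w\}\in F_i$ and $u\simeq v$, then $\{a,w\}\in F_i$.

The descendants of $M$ are listed later, so every pair of $F_i$ inside $M$ belongs to $\bar E_M$.

*Case 1: $M$ is a union module.* Let $e_{i+1}$ be in the block $(s,t)$. Reverse if necessary so that $P^*$ puts $M_s$ before $M_t$. Then $a\in M_s$ and $v\in M_t$.

For $u$ and $w$ as in $(\ast)$, we have $u\in M_t$, since $u\simeq v$. By the order of the blocks, $w\in M_{s'}$ for some $s'\le s$. We cannot have $s'=s$, as $(u,w)\in P^*$. So $\{a,w\}$ is in the block $(s',s)$, which has been listed in full.

*Case 2: $M$ is prime.* If $e_{i+1}$ is the seed, then $(\ast)$ is vacuous. Otherwise, reverse if necessary so that $P^*\supseteq P_M$. Then $Q$ contains the set $C$ of directed pairs of $P_M$ listed before $e_{i+1}$. The pair $e_{i+1}$ was not listed by (C1), since Lemma 2.2(1) would then imply that $Q$ separates it. Hence $C$ is closed under (C1).

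Suppose that $(a,v)$ was listed by (C2), using the node $a'$. Let $(u,w)\in C$ with $u\simeq v$. Then:

- $(a',w)\in C$, by (C1);
- $(a,w)\in P$, by Lemma 2.2(1);
- $\ell(w)>r(u)\ge\ell(v)$.

By the choice of $v$, we must have $(a,w)\in C$. This proves $(\ast)$.

If $e_{i+1}$ was listed by (C3), reverse $Q$ and $P^*$, and mirror the representation $I$. This leaves (C1) unchanged. It turns (C3), with its choice of a least right endpoint, into (C2), with its choice of a greatest left endpoint. The preceding argument then applies. The claim follows.

We now show that $Q[a,v]$ separates $F_{i+1}$. By Lemma 3.2, it suffices to take $(u,w)\in Q$ with $\{u,w\}\in F_i$ and $u\simeq v$, and to prove that $(a,w)\in Q$.

By agreement, $(u,w)\in P^*$, so $(a,w)\in P^*$ by Lemma 2.2(1). There are two possibilities.

- If $w\notin M$, then the non-edge $\{a,w\}$ is listed with a proper ancestor of $M$, so it is in $F_i$.
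- If $w\in M$, then $u\in M$ as well. Otherwise $u$ would be adjacent in $h$ to $v\in M$ but not to $w\in M$. Now $(\ast)$ gives $\{a,w\}\in F_i$.

In either case $Q$ agrees with $P^*$ on $\{a,w\}$, and so $(a,w)\in Q$. ∎

### 4.3. The Procedure Extend

A polynomial-time procedure that meets the second condition of Theorem 3.3 is due to Heggernes et al. [18], and it can be used as a black box. Our lemmas also yield a short one, which we include to obtain an explicit bound.

```
Algorithm Extend(g, h)
1  repeat
2      compute a representation of h with distinct endpoints
3      if h is not stable then
4          replace h by the smaller completion of Lemma 4.3
5      else if h - e is an interval graph for some fill edge e then
6          h := h - e
7      else return h
```

**Lemma 4.6.** Extend$(g,h)$ *returns a minimal interval completion contained in $h$, in $O(n^6)$ time.*

*Proof.* Every iteration takes $O(n^4)$ time, and every iteration but the last removes an edge. It remains to show that a stable completion $h$ that is not minimal has a removable fill edge.

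Let $Q$ be a model of a completion strictly contained in $h$. By Lemma 4.4 with $i=m$, there is a model $P^*$ of $h$ with $P^*\subsetneq Q$. Among the nodes $a$ with $P^*(a)\ne Q(a)$, choose one for which $P^*(a)$ is largest. We select a node $v\in Q(a)\setminus P^*(a)$ as follows.

- If no set $P^*(u)$ strictly contains $P^*(a)$, take any such $v$.
- Otherwise, let $P^*(u)$ be the smallest set that does. By the choice of $a$, we have $P^*(u)=Q(u)$. The sets $Q(u)$ and $Q(a)$ are comparable, and both strictly contain $P^*(a)$. So we can take $v$ in both of them and outside $P^*(a)$.

After $v$ is added to $P^*(a)$, the sets of $P^*$ are still linearly ordered by inclusion. By Theorem 2.1, $P^*\cup\{(a,v)\}\subseteq Q$ is a layout. Its graph is $h$ without the fill edge $\{a,v\}$. ∎

### 4.4. Main Result

By Lemmas 4.3 and 4.5, every minimal interval completion has a guide. Together with Lemma 4.6, this gives both conditions of Theorem 3.3.

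**Theorem 4.7.** *The minimal interval completions of a graph with $n$ nodes can be enumerated with delay $O(n^8)$.*

## 5. Enumerating the Proper Path Decompositions

### 5.1. Proper Path Decompositions

We transfer the notion of properness of [8] from trees to paths. Let $d$ and $d'$ be path decompositions of $g$. We write $d'\sqsubseteq d$ if each bag of $d'$ is contained in a bag of $d$. We say that $d'$ *strictly subsumes* $d$ if, in addition, some bag occurs more often in $d$ than in $d'$. A path decomposition is *proper* if no path decomposition strictly subsumes it.

### 5.2. Enumeration

**Theorem 5.1.** *The proper path decompositions of $g$ are exactly the clique paths of its minimal interval completions.*

*Proof.* Let $d$ be a clique path of a minimal completion $h$, and let $d'\sqsubseteq d$. Then $\mathrm{sat}(d')\subseteq h$, so $\mathrm{sat}(d')=h$ by minimality. Every maximal clique of $h$ lies in a bag of $d'$. That bag is itself a clique of $h$, so the two are equal. Thus every bag of $d$ occurs in $d'$. Since no bag is repeated in $d$, the decomposition $d'$ does not strictly subsume $d$.

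Conversely, let $d$ be proper. Take a minimal completion $h\subseteq\mathrm{sat}(d)$ and a clique path $d'$ of $h$. Every clique of $h$ lies in a bag of $d$, so $d'\sqsubseteq d$. As $d$ is proper, no bag occurs more often in $d$ than in $d'$. So the bags of $d$ are distinct maximal cliques of $h$. Every maximal clique of $h$ lies in one of these bags, and therefore equals it. Hence $d$ is a clique path of $h$. ∎

The clique paths of an interval graph are the leaf orders of its PQ-tree [3]. Each arises from exactly one choice of a permutation for every P-node and a direction for every Q-node. Running through these choices lists the clique paths with polynomial delay. Distinct completions have distinct sets of maximal cliques, so Theorems 4.7 and 5.1 give the following.

**Corollary 5.2.** *The proper path decompositions of a graph can be enumerated with polynomial delay. The same holds if only one decomposition is to be printed for each set of bags.*

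## 6. Concluding Remarks

We have shown that minimal interval completions and proper path decompositions can be enumerated with polynomial delay. The extension step that Carmeli et al. used for triangulations carries over to oriented separators. The additional ingredient is that, in a minimal completion, the edges of the input graph already force the orientation of each prime module from a single pair.

The algorithm uses exponential space. Whether polynomial delay can be combined with polynomial space, as it can for triangulations [5], remains open. We have not optimized the exponent or implemented the algorithm. It would also be interesting to know whether guides exist for minimal proper interval completions and minimal circular-arc completions.
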